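\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Welf}{\textsc{Welfare}}
\newcommand{\Lin}{\textsc{Opt-Linear}}
\newcommand{\Single}{\textsc{Opt-Single}}
\newcommand{\Det}{\textsc{Opt-DetMenu}}
\newcommand{\Rnd}{\textsc{Opt-RndMenu}}
\newcommand{\RLin}{\textsc{Opt-RndMenuLinear}}
\newcommand{\Bdd}{\textsc{Opt-Bounded}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Tight Bounds on the Power of Menus in Contract Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how much a principal can gain from menus when the agent has hidden actions and a private type. For $n$ actions and $T$ equally likely types with common costs, the worst-case ratio between the best menu of contracts and the best single contract is $\Theta(n\log T)$. This resolves an open problem of Guruganesh et al.~(2021) and improves the $\Omega(\max(n,\log T))$ bound of Guruganesh et al.~(2023). For arbitrary priors the ratio is $\Theta(nT)$. Both bounds hold for all $n\ge1$ and $T\ge2$ with only three outcomes, which is the minimum possible. The same two bounds are tight for the ratio between randomized and deterministic menus. Finally, when costs may depend on the type, we show that randomized menus of linear contracts gain a factor $\Theta(T)$ over a single linear contract already with two non-null actions, and that the option of paying more than the reward is worth a factor $\Theta(\log T)$ in such menus.
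\end{abstract}

\section{Introduction}

In the principal-agent problem, a principal hires an agent whose costly action she cannot see. She sees only a random outcome of that action, so she motivates the agent with a \emph{contract}, which attaches a payment to each outcome. Often she is also unsure whom she has hired: the agent has a private \emph{type} that determines what his actions achieve.

A central theme of algorithmic contract theory is to measure what is lost by using a simple class of mechanisms in place of a richer one. With private types there are three natural classes. The principal can post a single contract, she can let the agent choose from a \emph{menu} of contracts, or she can let him choose from a menu of lotteries over contracts.

\citet{GSW21} studied agents with $n$ actions and $T$ equally likely types that share the same costs. They showed that a linear contract always earns an $\Omega(1/(n\log T))$ fraction of the optimal welfare, and they found the worst-case ratio for every pair among five benchmarks except one. The missing ratio, between menus and single contracts, is their Open Problem~1. \citet{GSWZ23} proved that it is $\Omega(n)$ with three types and $\Omega(\log T)$ with two non-null actions. This left open whether the two losses multiply. For arbitrary priors, where the upper bound is $O(nT)$, even the dependence on $T$ alone was undetermined between logarithmic and linear.

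Less was known about lotteries. \citet{GSWZ23} showed that randomized menus can beat deterministic menus by a factor $\Omega(T)$ when there are $\Theta(T)$ actions, which gives a lower bound of $\Omega(\min(n,T))$.

\subsection{Our results}

Throughout, $n$ counts the actions other than the null action of opting out. We call a problem \emph{uniform} if the types are equally likely and share the same costs. Our main result shows that both known upper bounds are tight over the whole range of parameters.

\begin{theorem}[From Theorems~\ref{thm:known}, \ref{thm:det} and~\ref{thm:det1}]\label{thm:main}
Let $n\ge1$ and $T\ge2$. The worst-case ratio between the profit of the optimal menu of deterministic contracts and that of the optimal single contract is $\Theta(n\log T)$ over uniform problems and $\Theta(nT)$ over all problems. The lower bounds use common costs and three outcomes.
\end{theorem}

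The implied constants are absolute. The three outcomes include the null outcome, and with two outcomes the ratio is $1$ \citep[Lemma~7]{GSW21}. For $n\ge3$, a menu of just two contracts achieves the gap.

Changing one parameter in the main construction moves the entire gap one level up the hierarchy.

\begin{theorem}[From Theorems~\ref{thm:known}, \ref{thm:rnd} and~\ref{thm:rnd1}]\label{thm:main2}
Let $n\ge1$ and $T\ge2$. The worst-case ratio between the profit of the optimal menu of randomized contracts and that of the optimal menu of deterministic contracts is $\Theta(n\log T)$ over uniform problems and $\Theta(nT)$ over all problems. The lower bounds use common costs and three outcomes (four if $n\le2$).
\end{theorem}

We then consider menus of randomized \emph{linear} contracts. \citet{GSWZ23} asked how their advantage over one linear contract depends on $n$ and $T$ separately. They also asked how much is gained from contracts that pay out more than the reward. We answer both questions in the general model adopted there, in which costs may depend on the type.

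\begin{theorem}[From Theorem~\ref{thm:rlc}]
For every $n\ge2$, the worst-case ratio between the optimal menu of randomized linear contracts and the optimal linear contract is $\Theta(T)$.
\end{theorem}

For $n=1$ this ratio is $O(1)$ \citep{GSWZ23}, so its order is now known for all $n$ and $T$.

\begin{theorem}[From Theorem~\ref{thm:bdd}]
Over problems with $T\ge2$ types, the worst-case ratio between the optimal menu of randomized linear contracts and the optimal such menu that never pays more than the reward is $\Theta(\log T)$.
\end{theorem}

We do not determine the leading constants, nor the last two ratios when costs are common and $n$ is fixed.

\subsection{Related work}

The hidden-action model goes back to \citet{H79} and \citet{GH83}; see \citet{DFT24} for a survey of the algorithmic literature. Computational work on private types includes \citet{GSW21}, \citet{ADT21} and \citet{CMG21}. \citet{CMG22} showed that near-optimal randomized menus can be computed efficiently. In the single-parameter model, where the type only scales the costs, \citet{CCLXZ25} proved that the gap between menus and single contracts is $\Theta(n)$.

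The closest work is \citet{GSWZ23}, and we use several of its ideas. In its three-type instance, one type produces a signal in proportion to its cost. A second type exploits payments for that signal, and a menu buys this type off with its own welfare. We keep these two roles but fill each with a whole family of types, built from the equal-revenue instances of \citet{DRT19} and \citet{GSW21}. The main new ingredients are a bound on the profit from such a family that holds for every deterministic menu (Lemma~\ref{lem:ladder}) and a ``decoy'' action that cancels whatever else the principal could gain. The heavy idle type in Section~\ref{sec:rnd1} and the mirrored lotteries in Section~\ref{sec:rlc} also come from \citet{GSWZ23}.

Two further ideas come from pricing. Section~\ref{sec:det1} places types in convex position, as in the lower bounds of \citet{BCKW10} and \citet{HN13} and the hardness proof of \citet{CMG22}. The upper bound in Theorem~\ref{thm:bdd} scales down all prices in a menu over a logarithmic range of factors, as in \citet{CTT19}.

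\section{Preliminaries}

The agent has type $t\in[T]$ with probability $p_t$. There are finitely many outcomes with nonnegative rewards, including a null outcome $0$ with reward zero. Each type has a null action, which is free and always leads to outcome $0$. It also has $n$ other actions, each with a nonnegative cost and a distribution over outcomes. A problem has \emph{common costs} if the cost of each action is the same for all types. It is \emph{uniform} if, in addition, $p_t=1/T$ for all $t$.

The \emph{welfare} of an action is its expected reward minus its cost, and $\Welf$ is the expectation over types of the largest welfare of an action. We write $s^+=\max(s,0)$.

\paragraph{Single contracts}
A contract $x$ pays $x_\ell\ge0$ on outcome $\ell$. The agent takes an action that maximizes his \emph{utility}, the expected payment minus the cost. As usual, all ties are broken in the principal's favor. Her \emph{profit} is the expected reward minus the expected payment, so
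\[
\text{profit}=\text{welfare of the chosen action}-\text{agent's utility}.
\]
The utility is never negative. The best expected profit of a single contract is $\Single$.

\paragraph{Menus of contracts}
A deterministic menu is a finite set of contracts, from which the agent picks his favorite. A randomized menu is a finite set of lotteries over contracts, each with finite mean. The agent picks a lottery, sees the contract that is drawn, and then acts. The suprema of the expected profit are $\Det$ and $\Rnd$.

\paragraph{Linear contracts}
A linear contract pays $\alpha\ge0$ times the reward, and it is \emph{bounded} if $\alpha\le1$. We write $\Lin$, $\RLin$ and $\Bdd$ for the optimal profit of, respectively, one linear contract, a randomized menu of linear contracts, and a randomized menu of bounded linear contracts.

\subsection{Known upper bounds}

We have $\Lin\le\Single\le\Det\le\Rnd\le\Welf$. The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:main2} therefore follow from the next result.

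\begin{theorem}[\citealp{DRT19,GSW21}]\label{thm:known}
Every problem satisfies $\Welf\le O(nT)\cdot\Lin$. Every uniform problem with $T\ge2$ satisfies $\Welf\le O(n\log T)\cdot\Lin$.
\end{theorem}

\subsection{Describing instances}\label{sec:conv}

\paragraph{Intensities}
We describe an action by a nonnegative \emph{intensity} vector $f$ indexed by the non-null outcomes, and we describe rewards by a vector $r$ with the same indices. Fix $\epsilon\in(0,1]$ such that $\epsilon\|f\|_1\le1$ for every action. In the actual problem, outcome $\ell\ne0$ has probability $\epsilon f_\ell$ and reward $r_\ell/\epsilon$, and the remaining probability goes to outcome $0$. The expected reward is then $f\cdot r$.

We describe a contract $x$ by its \emph{base pay} $b=x_0$ and its \emph{bonuses} $\xi_\ell=\epsilon(x_\ell-x_0)$. The expected payment is $b+f\cdot\xi$, and nonnegativity of payments reads
\begin{equation}\label{eq:LL}
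b\ge0,\qquad \xi_\ell\ge-\epsilon b\quad\text{for all }\ell\ne0 .
\end{equation}

\paragraph{Masses}
Our instances consist of \emph{classes} with positive integer \emph{masses}. A class of mass $\mu$ can be realized as one type with probability proportional to $\mu$. It can also be realized as $\mu$ identical types under the uniform prior. We may assume that identical types behave identically, so the two realizations have the same optimal profits. We report all profits multiplied by the total mass.

\paragraph{Padding}
An action with positive cost and zero intensity is never taken, so such actions can be added freely. A type is \emph{idle} if all its intensities are zero. An idle type never yields positive profit, and it yields zero profit if every base pay is zero. This holds for all the menus that we exhibit. Hence our lower bounds persist when $n$ or $T$ is increased.

\section{Gaps between menus and single contracts}

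We give one construction for $n\ge3$ and another for $n=1$. With padding they prove the lower bounds in Theorem~\ref{thm:main}: for $n\le2$, apply Theorem~\ref{thm:det1} with the largest $J$ that fits. If $T$ is too small for any $J$ to fit, then $n$ and $T$ are bounded, and any problem with positive welfare suffices.

\subsection{\texorpdfstring{$\Omega(n\log T)$- and $\Omega(nT)$-gaps}{Product gaps} with three outcomes}\label{sec:det}

\begin{theorem}\label{thm:det}
Let $n\ge3$, $T\ge2$ and $k=\lfloor(n-1)/2\rfloor$. There is a problem with common costs, $n$ non-null actions, $T$ types and three outcomes in which
\[
\Det\ge\frac{kJ}{10}\cdot\Single>0,
\]
where $J=\lfloor T/2\rfloor$. There is also a uniform such problem with $J=\lfloor\log_2(T/2+1)\rfloor$.
\end{theorem}

We describe the instance here and give the proof in Appendices~\ref{app:lemmas} and~\ref{app:det}.

\paragraph{Construction of the instance}
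The instance has a parameter $\rho\in\{0,\frac12\}$. This section uses $\rho=\frac12$, and Section~\ref{sec:rnd} uses $\rho=0$. The two non-null outcomes have rewards $r=(1,\rho)$. For $i\in[k]$ and $j\in[J]$, set
\[
c_*=2^{-J-1},\qquad \delta=\frac{c_*}{k},\qquad \mu_j=2^{j-1},\qquad w_{ji}=\frac{i\delta}{\mu_j},\qquad c_i=2^{Ji},\qquad \Lambda=2^{J+1}c_k .
\]
For each $j\in[J]$ there is a \emph{worker} class $j$ and a \emph{mimic} class $j$, both of mass $\mu_j$. This requires $2J$ types, or $2(2^J-1)$ types under the uniform prior. In both cases there are at most $T$.

Table~\ref{tab:ladder} defines $2k+1\le n$ actions. It expresses utilities through two parameters of the contract,
\[
a=\xi_1,\qquad y=1-(1-\rho)\xi_1-\xi_2 .
\]
Every class has a ladder of $k$ \emph{rungs}, and rung $i$ has welfare $w_{ji}$. We say that a class \emph{climbs} if it takes one of its rungs. Each of the two families has total welfare
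\[
W=\sum_j\mu_jw_{jk}=kJ\delta\le1 .
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{llcccc}
\toprule
Class & Action & Cost & Intensity $f$ & Welfare & Utility minus $b$\\
\midrule
Worker $j$ & $i$ (rung $i$) & $c_i$ & $((1-\rho)c_i+w_{ji},\ c_i)$ & $w_{ji}$ & $aw_{ji}-yc_i$\\[2pt]
Mimic $j$ & $k+i$ (rung $i$) & $\Lambda c_i$ & $(\Lambda c_i+w_{ji},\ 0)$ & $w_{ji}$ & $aw_{ji}-\Lambda(1-a)c_i$\\[2pt]
Mimic $j$ & $2k+1$ (decoy) & $c_*$ & $((1-\rho)c_*-\rho w_{jk},\ c_*+w_{jk})$ & $0$ & $(1-a)w_{jk}-y(c_*+w_{jk})$\\
\bottomrule
\end{tabular}
\caption{The instance of Theorems~\ref{thm:det} and~\ref{thm:rnd}. Costs are common, and each class has zero intensity on the actions not listed for it. The decoy has nonnegative intensity because $w_{jk}\le c_*$ and $\rho\le\frac12$.}
\label{tab:ladder}
\end{table}

\paragraph{High-level idea}
Each family is hard for linear contracts, which extract only $O(\delta)$ of its welfare $kJ\delta$. However, workers produce outcome $2$ in proportion to their cost. By paying for that outcome, the principal can reimburse their cost exactly ($y=0$) and keep a share $1-a$ of their welfare.

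Such a contract offers the mimics a total utility of $(1-a)W$ through the decoy. Since the decoy has no welfare, this cancels the principal's gain. She can avoid the loss only by making mimics climb, which requires $a\approx1$. A single contract must therefore either pay for the decoy or keep almost nothing. A menu can offer $a=0$ to the workers and $a=1$ to the mimics.

\subsection{\texorpdfstring{$\Omega(\log T)$- and $\Omega(T)$-gaps}{Gaps} with one non-null action}\label{sec:det1}

\begin{theorem}\label{thm:det1}
For every $J\ge1$ there is a problem with common costs, one non-null action, $J$ types and three outcomes in which $\Det\ge\frac J4\cdot\Single>0$. There is also a uniform such problem with at most $2^{J+2}$ types.
\end{theorem}

\paragraph{Construction of the instance}
The non-null action, \emph{working}, has cost $1$. Let $r$ be a $0/1$ vector, and let $v$ be a nonnegative integer vector with $v\cdot r\ge2$. We define \emph{class $v$} to have mass $\mu=v\cdot r-1$ and intensity $v/\mu$. For a contract, put $z=r-\xi$ and call $v\cdot z$ the \emph{price} for class $v$. After multiplying by the mass, working gives
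\begin{equation}\label{eq:price}
\text{welfare }1,\qquad \text{utility }\mu b+1-v\cdot z,\qquad \text{profit }v\cdot z-\mu b,
\end{equation}
whereas the null action gives utility $\mu b$. So a class works only if its price is at most $1$.

Now take $r=(1,1)$ and the classes $v_j=(2^j,2^{J+1-j})$ for $j\in[J]$. Their total mass is at most $2^{J+2}$.

\paragraph{High-level idea}
The vectors $v_j$ lie on a hyperbola. A menu can use one tangent line for each class, while a single line is close to only a few of them.

\begin{proof}[Proof of Theorem~\ref{thm:det1}]
\textbf{Soundness.} Under a single contract, class $j$ has price $\phi_j=A2^j+B2^{-j}$ for some real numbers $A$ and $B$. The profit is at most the sum of $\phi_j$ over the working classes, and each of these prices is at most $1$.

If $A,B\ge0$, then the terms $A2^j$ that are at most $1$ sum to at most $2$, and so do the terms $B2^{-j}$ that are at most $1$. If $B<0$, then $\phi_j\le\phi_{j+1}/2$ for all $j$. Hence $\phi_j\le2^{j-l}$ for $j\le l$, where $l$ is the last working class, and the sum is at most $2$. The case $A<0$ is symmetric. Thus $\Single\le4$.

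\textbf{Completeness.} For each $l\in[J]$, offer the contract with $b=0$ and $z^l=(2^{-l-1},2^{l-J-2})$. It is feasible because $z^l\le r$. The price $v_j\cdot z^l=(2^{j-l}+2^{l-j})/2$ is at least $1$, with equality when $l=j$. So every class works at price $1$, and the profit is $J$.
\end{proof}

\section{Gaps between randomized and deterministic menus}

As before, we give one construction for $n\ge3$ and one for $n=1$. With padding they prove the lower bounds in Theorem~\ref{thm:main2}.

\subsection{\texorpdfstring{$\Omega(n\log T)$- and $\Omega(nT)$-gaps}{Product gaps} with three outcomes}\label{sec:rnd}

\begin{theorem}\label{thm:rnd}
Let $n,T,k$ be as in Theorem~\ref{thm:det}. There is a problem with common costs, $n$ non-null actions, $T$ types and three outcomes in which
\[
\Rnd\ge\frac{kJ}{12}\cdot\Det>0,
\]
where $J=\lfloor T/2\rfloor$. There is also a uniform such problem with $J=\lfloor\log_2(T/2+1)\rfloor$.
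\end{theorem}

\paragraph{High-level idea}
We use the instance of Table~\ref{tab:ladder} with $\rho=0$. The workers' reward now comes entirely from outcome $1$. Since payments are nonnegative, any contract that makes a mimic climb also gives the workers almost all of their welfare. So a deterministic menu cannot buy off the mimics. A lottery can offer such a contract with probability $\frac12$, which leaves half of the workers' welfare to the principal. The proof is in Appendix~\ref{app:rnd}.

\subsection{\texorpdfstring{$\Omega(\log T)$- and $\Omega(T)$-gaps}{Gaps} with one non-null action}\label{sec:rnd1}

\begin{theorem}\label{thm:rnd1}
For every $J\ge2$ there is a problem with common costs, one non-null action, $2J+2$ types and four outcomes in which $\Rnd\ge\frac J{10}\cdot\Det>0$. There is also a uniform such problem with $2^{O(J)}$ types.
\end{theorem}

\paragraph{Construction of the instance}
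We use the classes of Section~\ref{sec:det1} with $r=(1,0,1)$. For $j\in[J]$, worker $j$ and mimic $j$ are the classes
\[
v_j=(2\cdot4^j,\ 2^j-1,\ 2^j)\qquad\text{and}\qquad v'_j=(4^j,\ 1,\ 0),
\]
respectively. We add a second copy of worker $1$. Let $M=2^{O(J)}$ be the total mass of these $2J+1$ classes. Finally, we add an idle class of mass $(2J+1)M$, which keeps base pay small.

\paragraph{High-level idea}
The vectors satisfy
\begin{equation}\label{eq:rec}
v_j=2v_{j-1}+v'_j\qquad(2\le j\le J).
\end{equation}
So any contract that is acceptable to worker $j$ gives substantial utility to worker $j-1$ or to mimic $j$. In a deterministic menu these losses cancel the gains. A lottery halves the utility that the mimics get from the workers' contract, and their own welfare is then enough to buy them off. The proof is in Appendix~\ref{app:rnd1}.

\section{Menus of randomized linear contracts}\label{sec:rlc}

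In this section costs may depend on the type. We identify the linear contract $\alpha$ with the principal's share $y=1-\alpha\le1$. It is bounded exactly when $y\ge0$. An action with welfare $w$ and expected reward $R$ gives utility $w-yR$ and profit $yR$.

For $y\ge0$ every type yields nonnegative profit, and for $y<0$ no type yields positive profit. Writing $R_t(y)$ for the expected reward of type $t$'s response to $y$, we conclude that
\begin{equation}\label{eq:onetype}
p_t\,y^+R_t(y)\le\Lin\qquad\text{for all $t$ and $y$.}
\end{equation}

We build types with two outcomes from \emph{hinges}. A hinge has a position $\tau<1$ and a slope $\lambda>0$. Sort the hinges of a type by decreasing position. Let action $i$ have expected reward $\sum_{l\le i}\lambda_l$ and cost $\sum_{l\le i}\lambda_l(1-\tau_l)$. The agent's utility from $y$ is then $\sum_l\lambda_l(\tau_l-y)^+$.

A \emph{step of height $h$ at $\tau\in(0,1)$} is a hinge at $\tau$ with slope $h/\tau$. If $y\le\tau$, it contributes $h$ to the welfare, $h(1-y/\tau)$ to the utility and $hy/\tau$ to the profit. Otherwise it contributes nothing.

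Our instances have equally likely types, and we report the sum of the profits over the types.

\subsection{\texorpdfstring{$\Theta(T)$}{Linear}-gap with two non-null actions}

\begin{theorem}\label{thm:rlc}
Every problem satisfies $\RLin\le T\cdot\Lin$. For every $T$ there is a problem with $T$ types and two non-null actions in which $\RLin\ge\frac{2T}{9}\cdot\Lin>0$.
\end{theorem}

\begin{proof}
The upper bound, due to \citet{GSWZ23}, follows from \eqref{eq:onetype}. The lower bound simplifies their construction, which uses $2T+3$ actions.

Give type $t$ steps of height $1$ at $3^{-t}$ and at $3^{-(2T+1-t)}$. These $2T$ positions are distinct powers of $3$, so a linear contract earns at most $1+\frac13+\frac19+\dots=\frac32$.

Let lottery $s\in[T]$ be uniform on the two points $3^{-(s+1)}$ and $3^{-(2T+2-s)}$. Type $t$ gets utility at least $\frac12\cdot\frac23+\frac12(\frac89+\frac23)>1$ from lottery $t$. If $s<t$, the first point of lottery $s$ gives him nothing and the second gives him at most $2$. If $s>t$, his second step gives him no utility at either point. In both cases lottery $s$ is worth at most $1$ to him, so he picks lottery $t$. Each of its two points yields profit at least $\frac13$, so the menu earns at least $T/3$.
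\end{proof}

\subsection{\texorpdfstring{$\Theta(\log T)$}{Logarithmic}-gap between unbounded and bounded menus}

\begin{theorem}\label{thm:bdd}
Every problem satisfies $\RLin\le(\lceil\log_2T\rceil+1)\cdot\Bdd$. For every $J\ge1$ there is a problem with $J2^J$ types and $J+2$ non-null actions in which $\RLin\ge\frac J{40}\cdot\Bdd>0$.
\end{theorem}

The lower bound uses rare contracts with very large $\alpha$ as subsidies that only one type can collect. It is proved in Appendix~\ref{app:bdd}.

\begin{proof}[Proof of the upper bound]
Fix a menu of randomized linear contracts. Suppose that type $t$ picks lottery $\gamma_t$, gets utility $u_t$ and yields profit $\pi_t$. For $\theta\in(0,1]$, replace every contract $y$ in the menu by $\theta y^+$. This gives a bounded menu. Let $V_t(\theta)$ and $\Pi_t(\theta)$ be the utility and the profit of type $t$ in it.

Let $\theta\le\frac12$. If the agent keeps his lottery and his actions when $\theta$ is doubled, his utility drops by exactly $\Pi_t(\theta)$. Hence $\Pi_t(\theta)\ge V_t(\theta)-V_t(2\theta)$. With $L=\lceil\log_2T\rceil$, telescoping gives
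\[
\sum_{l=1}^L\Pi_t(2^{-l})\ge V_t(2^{-L})-V_t(1).
\]
We have $V_t(1)\le u_t$, because $y^+\ge y$. In the menu with $\theta=2^{-L}$, the agent can pick the image of $\gamma_t$ and take his original actions, whose expected welfare is $u_t+\pi_t$. Therefore
\[
V_t(2^{-L})\ge u_t+\pi_t-2^{-L}\,\E_{y\sim\gamma_t}[y^+R_t(y)].
\]
Multiply by $p_t$, sum over $t$ and apply \eqref{eq:onetype}. This gives
\[
L\cdot\Bdd\ge\sum_tp_t\pi_t-2^{-L}T\cdot\Lin\ge\sum_tp_t\pi_t-\Bdd. \qedhere
\]
\end{proof}

Both lower bounds in this section let costs depend on the type. They can be converted to common costs by pooling the actions of all types, but this increases $n$.

\begin{quote}
\textbf{Open Question:} How do the gaps in Theorems~\ref{thm:rlc} and~\ref{thm:bdd} grow with $T$ when costs are common and $n\ge2$ is fixed?
\end{quote}

\appendix
\section{Omitted proofs}

\subsection{Lemmas for Theorems~\ref{thm:det} and~\ref{thm:rnd}}\label{app:lemmas}

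Consider the instance of Table~\ref{tab:ladder} with either value of $\rho$, and fix a deterministic menu. A single contract is a menu of size one. We regard the null action as rung $0$, with $w_{j0}=c_0=0$; taking it does not count as climbing. We will use the estimates
\[
w_{ji}\le\delta c_i,\qquad w_{jk}\le c_*,\qquad \delta\le\tfrac14,\qquad \sum_j\mu_j<2^J .
\]

\begin{lemma}\label{lem:ladder}
Consider either the family of workers or the family of mimics. Let $\beta\ge0$, and suppose that every climbing class in the family has chosen a contract with $a\ge1-\beta$. Then the family yields profit at most $4\delta+\beta W$.
\end{lemma}

\begin{proof}
The profit is at most $W$, and it is at most $0$ if no class climbs. So assume that $\beta<1$ and that some class climbs.

Rung $i$ gives class $j$ utility $b+aw_{ji}-y'c_i$, where $y'=y$ for workers and $y'=\Lambda(1-a)$ for mimics. The contracts chosen by climbing classes have $a>0$. Among them, let $x^*$ minimize $y'/a$, and let $\theta$ be the positive part of this minimum. Let $i_j$ be the largest maximizer of $w_{ji}-\theta c_i$ over $0\le i\le k$.

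We claim that the action of class $j$ has welfare at most $w_{ji_j}$. This is clear if the class does not climb, since then the welfare is at most $0$. It is also clear if $\theta=0$, since then $i_j=k$. Otherwise, the class takes a rung $i$ that maximizes $w_{ji}-\theta'c_i$ for some $\theta'\ge\theta$. If $i>i_j$, then
\[
w_{ji}-w_{ji_j}\ge\theta'(c_i-c_{i_j})\ge\theta(c_i-c_{i_j}),
\]
which contradicts the choice of $i_j$. This proves the claim.

Class $j$ could choose $x^*$ and take rung $i_j$. Since $w_{ji_j}-\theta c_{i_j}\ge0$, its utility is at least $(1-\beta)(w_{ji_j}-\theta c_{i_j})$. Its profit is therefore at most $\beta w_{jk}+\theta c_{i_j}$. It remains to show that $\sum_j\theta\mu_jc_{i_j}\le4\delta$.

If $i_j\ge1$, comparing rungs $i_j$ and $i_j-1$ gives $\theta(c_{i_j}-c_{i_j-1})\le\delta/\mu_j$. Since $c_{i-1}\le c_i/2$, it follows that $\theta\mu_jc_{i_j}\le2\delta$. The nonzero numbers $\mu_jc_{i_j}=2^{Ji_j+j-1}$ are distinct powers of two, because their exponents differ modulo $J$. So the sum is at most twice its largest term, and hence at most $4\delta$.
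\end{proof}

\begin{lemma}\label{lem:noclimb}
If no mimic climbs, then the total profit is at most $5\delta$.
\end{lemma}

\begin{proof}
Each mimic takes an action with welfare at most $0$, so its profit is at most the negative of its utility. In particular, we are done if no worker climbs.

Otherwise, among the contracts chosen by climbing workers, take one with the smallest $a$, and put $\beta=(1-a)^+$. By Lemma~\ref{lem:ladder}, the workers yield at most $4\delta+\beta W$. We are done if $\beta=0$, so assume that $a<1$.

Under this contract, some worker $j$ weakly prefers a rung $i\ge1$ to the null action. Thus $yc_i\le aw_{ji}\le\delta c_i$, and so $y\le\delta$. By choosing this contract and the decoy, each mimic $j$ can get utility at least $\beta w_{jk}-2\delta c_*$. The mimics therefore yield at most
\[
-\beta W+2^{J+1}\delta c_*=-\beta W+\delta .
\]
Adding the two bounds gives $5\delta$.
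\end{proof}

\begin{lemma}\label{lem:climb}
Every climbing mimic has chosen a contract with $a\ge1-\delta/\Lambda$. Consequently, the mimics yield profit at most $5\delta$.
\end{lemma}

\begin{proof}
If mimic $j$ takes rung $i\ge1$ and $a<1$, then $\Lambda(1-a)c_i\le aw_{ji}\le\delta c_i$. This proves the first claim. The second follows from Lemma~\ref{lem:ladder} with $\beta=\delta$, since $W\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}\label{app:det}

\begin{proof}
Let $\rho=\frac12$.

\textbf{Soundness.} Fix a single contract. If no mimic climbs, the profit is at most $5\delta$ by Lemma~\ref{lem:noclimb}. Otherwise, Lemma~\ref{lem:climb} shows that $a\ge1-\delta$ and that the mimics yield at most $5\delta$. The workers face the same contract, so by Lemma~\ref{lem:ladder} they also yield at most $5\delta$. Hence $\Single\le10\delta$.

\textbf{Completeness.} Offer two contracts with zero base pay. The first has $\xi=(0,1)$, so that $(a,y)=(0,0)$. The second has $\xi=(1,0)$, so that $(a,y)=(1,\frac12)$.

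Worker $j$ gets utility $0$ from every rung under the first contract. Under the second, rung $i\ge1$ gives him $w_{ji}-c_i/2<0$. So he takes the first contract and rung $k$, which yields profit $w_{jk}$.

The best utility of mimic $j$ is $w_{jk}$ under both contracts. It is attained by the decoy under the first and by rung $k$ under the second. He takes the second, which yields profit $0$.

Thus $\Det\ge W=kJ\delta$. Finally, $\Single>0$ by Theorem~\ref{thm:known}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rnd}}\label{app:rnd}

\begin{proof}
Let $\rho=0$.

\textbf{Soundness.} Fix a deterministic menu. By Lemma~\ref{lem:noclimb}, we may assume that some mimic climbs. By Lemma~\ref{lem:climb}, the mimics yield at most $5\delta$, and the menu contains a contract with $a\ge1-\delta/\Lambda$. If worker $j$ chooses this contract and rung $k$, his utility is
\[
(b+\xi_2c_k)+a(c_k+w_{jk})-c_k .
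\]
By \eqref{eq:LL}, the first term is at least $b(1-\epsilon c_k)$. This is nonnegative because $\epsilon c_k$ is a probability. So his utility is at least $w_{jk}-2c_k\delta/\Lambda=w_{jk}-2^{-J}\delta$. The workers therefore yield at most $\sum_j\mu_j2^{-J}\delta\le\delta$, and $\Det\le6\delta$.

\textbf{Completeness.} We offer two items, with zero base pay throughout. The first is the contract $\xi=(\frac12,\frac12)$, which has $(a,y)=(\frac12,0)$. The second is a fair lottery between $\xi=(1,0)$, which has $(a,y)=(1,0)$, and the zero contract, which has $(a,y)=(0,1)$.

Under the first item, worker $j$ gets utility $w_{jk}/2$ from rung $k$, and mimic $j$ gets $w_{jk}/2$ from the decoy. Under the second item, both get $w_{jk}$ from rung $k$ when $\xi=(1,0)$ is drawn, and both take the null action otherwise. So every class is indifferent between the two items. The workers take the first and yield $W/2$. The mimics take the second and yield $0$. Thus $\Rnd\ge kJ\delta/2$.
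\end{proof}

\subsection{Proof of Theorem~\ref{thm:rnd1}}\label{app:rnd1}

\begin{proof}
As in \eqref{eq:price}, the utility and the profit of a class are multiplied by its mass.

\textbf{Soundness.} Fix a deterministic menu with nonnegative profit, and let $\bar b$ be its largest base pay. The idle class costs the principal $(2J+1)M\bar b$, and each of the other $2J+1$ classes yields at most $1$. Hence $M\bar b\le1$.

Let $D_j=\max_z(1-v_j\cdot z)^+$ and $D'_j=\max_z(1-v'_j\cdot z)^+$, where $z$ ranges over the menu. These are lower bounds on the utilities of worker $j$ and mimic $j$. Let $\omega_j\in\{0,1\}$ indicate whether worker $j$ works, and let $\mu_j$ now denote his mass. We claim that for $j\ge2$,
\begin{equation}\label{eq:key}
2D_{j-1}-D_j\ge\omega_j(2-D'_j)-\mu_j\bar b .
\end{equation}
If $\omega_j=0$, the utility of worker $j$ is at most $\mu_j\bar b$. Then $D_j\le\mu_j\bar b$, and \eqref{eq:key} follows. If he works under $z$, then $D_j\le\mu_j\bar b+1-v_j\cdot z$. By \eqref{eq:rec},
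\[
2D_{j-1}+D'_j\ge2(1-v_{j-1}\cdot z)+(1-v'_j\cdot z)=2+(1-v_j\cdot z)\ge2+D_j-\mu_j\bar b,
\]
which is again \eqref{eq:key}.

Summing \eqref{eq:key} over $2\le j\le J$ and using $M\bar b\le1$ gives
\[
2D_1+\sum_{j\ge2}D_j\ge\sum_{j\ge2}\omega_j(2-D'_j)-1 .
\]
There are two copies of worker $1$, so the workers yield at most
\[
2(1-D_1)+\sum_{j\ge2}(\omega_j-D_j)\le3-\sum_{j\ge2}\omega_j(1-D'_j).
\]
The profit $\pi'_j$ from mimic $j$ is at most $1-D'_j$. Hence the total profit is at most $3+\sum_j(\pi'_j)^+$.

A mimic who does not work has $\pi'_j\le0$. Suppose that some mimic works. Let $l$ be the largest index of a working mimic, and let $(b,z)$ be his contract. Then $v'_l\cdot z\le1$. Since $r_2=0$, condition \eqref{eq:LL} gives $z_2=-\xi_2\le b$. For $j\le l$ we get
\[
v'_j\cdot z=4^{j-l}\,v'_l\cdot z+(1-4^{j-l})z_2\le4^{j-l}+b .
\]
Masses are at least $1$, so by \eqref{eq:price} mimic $j$ can get utility at least $1-4^{j-l}$ from this contract. Thus $\pi'_j\le4^{j-l}$, and $\Det\le3+\frac43<5$.

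\textbf{Completeness.} Consider the contracts $\xi=(1,1,0)$ and $\xi=(1,0,0)$ with zero base pay. The first has $z=(0,-1,1)$, so its price is $1$ for every worker and $-1$ for every mimic. The second has $z=(0,0,1)$, so its price is $2^j$ for worker $j$ and $0$ for every mimic. Nobody works under the zero contract.

Offer two items: a fair lottery between the first contract and the zero contract, and the second contract. Each worker gets utility $0$ from both items. He takes the lottery and yields $\frac12$. Each mimic gets utility $1$ from both items. He takes the second contract and yields $0$. Thus $\Rnd\ge J/2$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:bdd}}\label{app:bdd}

\begin{proof}
Let $S=2^J$ and let $N$ be large. The types are the pairs $(s,j)\in[S]\times[J]$, which we also number $t=1,\dots,SJ$. Type $t=(s,j)$ has:
\begin{itemize}
\item $J$ \emph{early steps} of height $1/J$, at the positions $S^{-l}$ for $(s-1)J<l\le sJ$;
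\item a \emph{late step} of height $2^j$ at $\tau_s=S^{-(SJ+S+1-s)}$;
\item a \emph{private hinge} at position $-N^{t-1}$ with slope $N^t$.
\end{itemize}
Every late step lies below every early step, and $\tau_{s+1}=S\tau_s$. Private hinges have no effect on bounded contracts.

\textbf{Soundness.} Fix a bounded menu. At any $y$, the early steps of a type yield profit at most $\frac1J(1+S^{-1}+S^{-2}+\cdots)\le2/J$. Over all types they yield at most $2S$.

For a lottery $\gamma$, put $B_s(\gamma)=\E_{y\sim\gamma}(1-y/\tau_s)^+$. Let $\beta_s$ be the maximum of $B_s$ over the menu, and put $\beta_{S+1}=1$. For $s<S$, the inequality $y\le\tau_s$ implies $1-y/\tau_{s+1}\ge1-1/S$. So every lottery in the menu satisfies $\Pr[y\le\tau_s]\le\beta_{s+1}+1/S$, and this is trivially true for $s=S$ as well.

Suppose that type $(s,j)$ picks $\gamma$, and put $d_{sj}=\beta_s-B_s(\gamma)\ge0$. His late step yields
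\begin{equation}\label{eq:late}
2^j\Bigl(\Pr_{y\sim\gamma}[y\le\tau_s]-B_s(\gamma)\Bigr)\le2^j\Bigl(\beta_{s+1}-\beta_s+\frac1S\Bigr)+2^jd_{sj}.
\end{equation}
The first term on the right telescopes in $s$. Its sum over all types is at most $2\sum_j2^j\le4S$.

For the second term, fix $s$. Let $A_j\in[0,1]$ be the utility that type $(s,j)$ gets from his early steps, and put $\nu_j=A_j-2^jd_{sj}$. His total utility is $2^j\beta_s+\nu_j$. He could pick a lottery that attains $\beta_s$, so $\nu_j\ge0$. For $j\ge2$, type $(s,j-1)$ has the same early steps and could pick the lottery of type $(s,j)$. This gives
\[
\nu_{j-1}\ge A_j-2^{j-1}d_{sj}=\nu_j+2^{j-1}d_{sj}.
\]
The same inequality holds for $j=1$ if we set $\nu_0=1$. Summing over $j$ gives $\sum_j2^jd_{sj}\le2$. So the second term in \eqref{eq:late} contributes at most $2S$ over all types. Altogether $\Bdd\le8S$, for every $N$.

\textbf{Completeness.} Let $\gamma_s$ be uniform on $\{S^{-sJ},\tau_s\}$. Under $\gamma_s$, the actions of type $(s,j)$ have expected welfare $1+2^{j-1}$.

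We claim that his utility from any $\gamma_{s'}$ is at most $\bar u_j=(1+2^j)/2$. If $s'<s$, the first point of $\gamma_{s'}$ gives him nothing and the second gives him at most $1+2^j$. If $s'\ge s$, his late step gives him no utility at either point, so he gets at most $1$. This proves the claim.

For $t=(s,j)$, let $\sigma_t$ be $\bar u_j+\frac14$ minus the utility of type $t$ from $\gamma_s$. This number is positive and does not depend on $N$. Menu item $t$ offers $y=-N^t$ with probability $\kappa_t=\sigma_tN^{-2t}$, and otherwise draws $y$ from $\gamma_s$.

Now let $N\to\infty$. The rare contract in item $t$ contributes
\[
\kappa_t\Bigl(O(N^t)+N^{t'}\bigl(N^t-N^{t'-1}\bigr)^+\Bigr)
\]
to the utility of type $t'$. This tends to $\sigma_t$ if $t'=t$, and to $0$ otherwise. It contributes $\kappa_t(O(1)-N^{2t-1})$ to the expected welfare of type $t$, and this tends to $0$.

So the utility of type $t=(s,j)$ from item $t$ tends to $\bar u_j+\frac14$, while his utility from any other item is at most $\bar u_j+o(1)$. For large $N$ he therefore picks item $t$, and the profit from him tends to
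\[
1+2^{j-1}-\bar u_j-\tfrac14=\tfrac14 .
\]
Hence $\RLin\ge SJ/5\ge\frac J{40}\cdot\Bdd$ for all large $N$.
\end{proof}

\end{document}
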